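\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Fixed point sets of auter space by surgery on cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jensen's theorem that each finite subgroup of
$\Aut(F_n)$ has contractible fixed point set in the spine $X_n$ of auter
space, so that $X_n$ is a model for $\underline{E}\Aut(F_n)$. A marked graph is
recorded as a nested collection of subsets of $F_n$. Any finite subcomplex of
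the fixed point set is then contracted by repeatedly dividing these subsets
into pieces. The division is a set-theoretic form of Hatcher's sphere surgery,
and the argument is an induction on one nonnegative integer.
\end{abstract}

\maketitle

\section{Introduction}

Write $F=F_n$ for the free group of rank $n\geq 1$. Culler and Vogtmann
\cite{CV} introduced outer space in order to study $\Out(F_n)$. Its basepointed
version, auter space, plays the same role for $\Aut(F_n)$ and is due to Hatcher
and Vogtmann \cite{H,HV}. Krsti\'c and Vogtmann \cite{KV} and White \cite{W}
showed that finite subgroups of $\Out(F_n)$ have contractible fixed point sets
in outer space, and Jensen \cite{J} established the same for $\Aut(F_n)$ and
auter space. This paper contains an elementary proof of Jensen's theorem that
uses none of these contractibility results.

Here are the definitions. A \emph{marked graph} is a finite connected graph
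with a base vertex, in which every other vertex has valence at least three,
together with an isomorphism from $F$ to its fundamental group. Marked graphs
are taken up to isomorphism preserving basepoints and markings. They form a
poset, in which $\sigma'\leq\sigma$ if $\sigma'$ is obtained from $\sigma$ by
collapsing a forest. The spine $X_n$ is the geometric realization of the
subposet of marked graphs with no free edges. Depending on convention, a
\emph{free edge} is an edge with an endpoint of valence one or a separating
edge; our proof covers both.

The group $\Aut(F_n)$ acts on these posets by changing markings. The action
preserves the order, so the fixed point set of a subgroup is the realization of
the subposet of fixed elements. Stabilizers are finite, because an automorphism
of $F$ that fixes a marked graph is induced by a symmetry of that finite graph.

Besides standard facts about trees and CW-complexes, we quote two results. Both
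are also taken as known in \cite{J}.
\begin{itemize}
\item \emph{The Realization Theorem} \cite{Z,C}. Every finite subgroup of
$\Aut(F_n)$ fixes a marked graph.
\item \emph{The Poset Lemma} \cite[1.3]{Q}. If $f$ and $f'$ are
order-preserving maps between two posets and $f(x)\leq f'(x)$ for all $x$, then
$f$ and $f'$ induce homotopic maps of geometric realizations.
\end{itemize}
The first serves only to supply one fixed point. We will prove the following.

\begin{thm}[Jensen]\label{main}
If $G$ is a finite subgroup of $\Aut(F_n)$, then $X_n^G$ is contractible.
Consequently $X_n$ is a model for $\underline{E}\Aut(F_n)$.
\end{thm}

\section{Cuts and Norms}

Three approaches to theorems of this kind are in the literature. Jensen
\cite{J} adapts the method of \cite{CV,KV}, whose non-equivariant case is
streamlined in \cite{V}. It requires a transfinite induction over a
lexicographic norm, a study of equivariant Whitehead moves, and a separate
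proof of connectivity. Clay \cite{Cl} and Guirardel and Levitt \cite{GL}
contract deformation spaces of metric trees by Skora's method of deforming
morphisms, where the work lies in proving continuity. Hensel, Osajda and
Przytycki \cite{HOP} treat $\Out(F_n)$, including the existence of fixed
points, by combining surgery on spheres in a $3$-manifold with the theory of
dismantlable graphs.

Our argument is closest to the third approach. The operation we use is modeled
on Hatcher's surgery along innermost discs \cite{H}. Choosing one surgery that
suits a whole finite subcomplex is the idea behind the exposed vertices of
\cite{HOP}. Moving through a poset by adding new edges and then deleting old
ones goes back to \cite{CV,KV}. The encoding of a tree by nested sets is
Dunwoody's \cite{D}; see \cite[\S1.4]{HM} for free splittings, and \cite{GP} for
the relation between crossing sets and intersecting spheres. What we add is a
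surgery performed directly on subsets of $F$, along all innermost cuts at once.
It involves no choice of disc, so it respects the finite group automatically.
No manifold, normal form or metric is needed, and the only real check is
Lemma~\ref{nest}.

For $A\subseteq F$ put $\ov A=F-A$. A \emph{cut} is a subset
$A\neq\emptyset,F$ such that the symmetric difference $A\triangle Ag$ is finite
for every $g\in F$. Complements, left translates and automorphic images of cuts
are cuts, and so is any nonempty intersection of finitely many cuts. Fix a
basis of $F$, and let $\delta A$ be the set of edges of the Cayley tree that
join $A$ to $\ov A$. For a cut $A$ this set is finite and nonempty, and
$\delta(gA)=g\,\delta A$.

A cut $B$ \emph{splits} a set $C$ if $C$ meets both $B$ and $\ov B$. Two cuts
$A$ and $B$ \emph{cross} if $B$ splits both $A$ and $\ov A$, that is, if all of
\[
A\cap B,\qquad A\cap\ov B,\qquad \ov A\cap B,\qquad \ov A\cap\ov B
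\]
are nonempty. Otherwise they are \emph{nested}. Replacing either cut by its
complement does not affect these notions.

A \emph{family} is a set of cuts that is closed under complementation and left
translation and consists of finitely many $F$-orbits. A family \emph{fills} if
for every $g\neq1$ in $F$ it has a member $A$ such that $A$ and $\ov A$ each
contain infinitely many powers of $g$. A \emph{system} is a filling family
whose members are pairwise nested.

\begin{lemma}\label{finite}
In any family, only finitely many members separate two given elements of $F$,
and only finitely many cross a given cut.
\end{lemma}

\begin{proof}
Let $K_A$ be the finite subtree of the Cayley tree spanned by $\delta A$. The
action of $F$ is free and the family has finitely many orbits, so a given
finite subtree meets $K_A$ for only finitely many members $A$. Applied to the
segment between two elements, this gives the first statement.

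For the second, it suffices to see that cuts $A,B$ with
$K_A\cap K_B=\emptyset$ are nested. The tree $K_B$ contains no edge of
$\delta A$, so its vertices lie on one side of $A$, and vice versa. After
passing to complements, the vertices of $K_B$ lie in $A$ and those of $K_A$ lie
in $B$. An edge leaving $A\cup B$ would belong to $\delta A$ or $\delta B$, but
all such edges have both ends in $A\cup B$. Hence $A\cup B=F$.
\end{proof}

The next proposition is a standard translation, which we prove for
completeness.

\begin{prop}\label{dictionary}
The poset of marked graphs is $\Aut(F_n)$-equivariantly isomorphic to the poset
of systems, ordered by inclusion.
\end{prop}

\begin{proof}
By passing to universal covers we identify marked graphs with \emph{marked
trees}. These are trees with a base vertex $*$ and a free action of $F$,
without inversions and with finite quotient, in which all vertices outside $F*$
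have valence at least three. Then $T'\leq T$ means that $T'$ is obtained from
$T$ by collapsing an invariant set of edges.

Let $T$ be any tree and $p$ a map from $F$ to its vertices. An oriented edge
$e$ points into a half-tree $T_e$, and we call $A_e=p^{-1}(T_e)$ the
\emph{label} of $e$. We say that $(T,p)$ is a \emph{model} of a system $\cS$ if
$e\mapsto A_e$ is a bijection from the oriented edges onto $\cS$.

\smallskip
\noindent\emph{Step 1. A marked tree, with $p(x)=x*$, is a model of a system.}
Every half-tree meets $F*$: a finite one contains a vertex of valence one, and
an infinite one contains arbitrarily large balls. So $A_e\neq\emptyset,F$. We
have $x\in A_e\triangle A_eg^{-1}$ exactly when $x^{-1}e$ lies on the segment
$[*,g*]$, which happens for finitely many $x$. Thus the labels are cuts, and
they form a family because $A_{ge}=gA_e$. They are nested because half-trees
are. They fill, as one sees from an edge on the axis of $g$.

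Suppose that $e\neq e'$ have the same label. Then $T_e$ meets $T_{e'}$, and
their complements also meet, so we may assume $T_{e'}\subsetneq T_e$. The
terminal vertex of $e$ either lies in $F*$ or has valence at least three. In
the latter case there is a half-tree in $T_e-T_{e'}$. Either way $T_e-T_{e'}$
meets $F*$, a contradiction.

\smallskip
\noindent\emph{Step 2. A system $\cS$ has a model, unique up to a unique
isomorphism commuting with $p$.}
Take as vertices the set $F$ and the members of $\cS$ that omit $1$. Any two of
these are disjoint or comparable. By Lemma~\ref{finite}, those containing a
given $x$ form a finite chain; let $p(x)$ be its smallest member. Join each
vertex $A\neq F$ to the smallest vertex properly containing it. We get a tree
rooted at $F=p(1)$ in which the edge pointing down to $A$ has label $A$. This
is a model.

Given any model, root it at $p(1)$. Name the root $F$, and name every other
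vertex by the label of the edge pointing down to it. If $v$ is below $w$, the
name of $v$ is contained in that of $w$. If neither is below the other, their
names are disjoint. Also $p(x)$ is the lowest vertex whose name contains $x$.
So naming is an isomorphism onto the model just built. An isomorphism commuting
with $p$ preserves labels, and is therefore unique.

\smallskip
\noindent\emph{Step 3. The model $(T,p)$ of a system is a marked tree.}
For $g\in F$, the map $x\mapsto p(gx)$ also makes $T$ a model of $\cS$. By
Step~2 there is a unique action of $F$ on $T$ with $gp(x)=p(gx)$. It satisfies
$A_{ge}=gA_e$, so the quotient is finite. No $g\neq 1$ fixes or inverts an edge
$e$, since it would preserve the finite nonempty set $\delta A_e$.

If $g\neq1$ fixed a vertex $v$, the points $p(g^k)$ would therefore all equal
$v$ or lie in distinct components of $T-v$. A half-tree not containing $v$
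would then contain $p(g^k)$ for at most one $k$, and $\cS$ would not fill. So
the action is free. Finally, a vertex outside $p(F)$ of valence one would give
an empty label, and one of valence two would give a repeated label. We take
$*=p(1)$.

\smallskip
These steps give a bijection $T\mapsto\cS(T)$ from marked trees to systems.
Collapsing edges deletes their labels and keeps the others, so $T'\leq T$
implies $\cS(T')\subseteq\cS(T)$. Conversely, if $\cS(T')\subseteq\cS(T)$,
collapse the edges of $T$ whose labels are not in $\cS(T')$. The result is a
model of $\cS(T')$, hence is $T'$. An automorphism $\phi$ changes the marking by
letting $x$ act as $\phi^{-1}(x)$, and this replaces each label $A$ by
$\phi(A)$.
\end{proof}

Now fix a finite subgroup $G$ of $\Aut(F_n)$. The group
$\widetilde G=F\rtimes G$ acts on the set $F$ by $(g,\phi)x=g\phi(x)$, and a
family is $G$-invariant exactly when it is $\widetilde G$-invariant. The
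\emph{class} of a cut $A$ is the family
\[
[A]=\{\gamma A,\ \gamma\ov A:\gamma\in\widetilde G\}.
\]
By the Realization Theorem and Proposition~\ref{dictionary}, there is a
$G$-invariant system $\cT$, which we also fix. Let $c(A)$ be the number of
members of $\cT$ that cross $A$. It is finite by Lemma~\ref{finite}, and it
depends only on $[A]$. Call a family $\cV$ \emph{admissible} if it is
$G$-invariant and contains $\cT$; its members may cross each other. The
\emph{norm} of $\cV$ is the nonnegative integer
\[
\|\cV\|=\sum_{[A]\subseteq\cV}c(A),
\]
with one term for each class.

Let $\cV$ be admissible and let $A\in\cV$. We say that $B\in\cT$ is
\emph{innermost for $A$} if $B$ crosses $A$ but splits no member of $\cV$
properly contained in $A$. In that case $\ov B$ is innermost for $A$ too.
Declare two elements of $A$ equivalent if no cut innermost for $A$ separates
them, and call the equivalence classes the \emph{pieces} of $A$. Three
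properties are immediate.
\begin{itemize}
\item[(P1)] There are finitely many pieces, and each is a cut. For
$\gamma\in\widetilde G$, the pieces of $\gamma A$ are the images under $\gamma$
of those of $A$.
\item[(P2)] A member of $\cV$ properly contained in $A$ lies in one piece of
$A$.
\item[(P3)] If $P$ and $Q$ are distinct pieces of $A$, then some $B$ innermost
for $A$ has $P\subseteq B$ and $Q\subseteq\ov B$.
\end{itemize}

\begin{lemma}[Nesting Lemma]\label{nest}
Let $A,A'\in\cV$ be nested, and let $P$ be a piece of $A$. Then $P$ is nested
with $A'$ and with every piece $P'$ of $A'$.
\end{lemma}

\begin{proof}
For the first statement we may replace $A'$ by its complement, and so assume
that $A\subseteq A'$ or $A'\subsetneq A$. In the former case $P\subseteq A'$.
In the latter, (P2) shows that $A'$ is contained in $P$ or disjoint from it.

For the second statement there are three cases.

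\smallskip
\noindent\emph{Case 1. $A$ and $A'$ are equal or disjoint.} Then so are $P$ and
$P'$.

\smallskip
\noindent\emph{Case 2. One of $A,A'$ properly contains the other}, say
$A'\subsetneq A$. By (P2), $P'$ is contained in $P$ or disjoint from it.

\smallskip
\noindent\emph{Case 3. $A\cup A'=F$ and $A\cap A'\neq\emptyset$.} Then
$\ov{A'}\subsetneq A$ and $\ov A\subsetneq A'$. By (P2), there are pieces $Q$ of
$A$ and $Q'$ of $A'$ with $\ov{A'}\subseteq Q$ and $\ov A\subseteq Q'$.

\begin{claim}
The sets $\ov Q$ and $\ov{Q'}$ are disjoint.
\end{claim}

Suppose $x$ lies in both. Then $x\in A-Q$ and $x\in A'-Q'$. By (P3), there are
$B$ innermost for $A$ and $B'$ innermost for $A'$ such that
\[
\ov{A'}\subseteq Q\subseteq B,\qquad \ov A\subseteq Q'\subseteq B',\qquad
x\in\ov B\cap\ov{B'}.
\]
Since $B$ splits $\ov A$, both $B\cap B'$ and $\ov B\cap B'$ are nonempty.
Since $B'$ splits $\ov{A'}$, so is $B\cap\ov{B'}$. The fourth intersection
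contains $x$. Thus $B$ and $B'$ cross, which is impossible for two members of
$\cT$. This proves the claim.

Now $P$ is equal to $Q$ or disjoint from it, so one of $P,\ov P$ lies in
$\ov Q$. Likewise one of $P',\ov{P'}$ lies in $\ov{Q'}$. By the claim, $P$ and
$P'$ are nested.
\end{proof}

\begin{lemma}[Reduction Lemma]\label{reduce}
If $\|\cV\|>0$, then there is an $A\in\cV$ whose pieces $P_1,\dots,P_k$ satisfy
\[
c(P_1)+\dots+c(P_k)<c(A).
\]
\end{lemma}

\begin{proof}
Choose $B\in\cT$ crossing some member of $\cV$. Among the finitely many members
of $\cV$ that cross $B$, let $A$ be minimal under inclusion. If $C\in\cV$ and
$C\subsetneq A$, then $B$ splits $\ov C\supseteq\ov A$ but does not cross $C$,
so $B$ does not split $C$. Hence $B$ is innermost for $A$.

Let $D\in\cT$. If $D$ crosses a piece of $A$, then $D$ crosses $A$, by
Lemma~\ref{nest} with $A'=D$. Moreover $D$ crosses at most one piece, since
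otherwise it would cross the member of $\cT$ that separates two such pieces in
(P3). Finally, $B$ crosses $A$ and crosses no piece. The inequality follows.
\end{proof}

\section{The contraction lemmas}

\begin{proof}[Proof of Theorem~\ref{main}]
First we dispose of free edges. The free edges of a marked graph $\sigma$ form
a forest, and collapsing it gives a marked graph $r(\sigma)\leq\sigma$ with no
free edges. A free edge that survives a forest collapse remains free, so $r$
preserves the order. It is also equivariant. By the Poset Lemma, $X_n^G$ is
homotopy equivalent to the realization of the poset of all $G$-fixed marked
graphs. By Proposition~\ref{dictionary}, this is the poset $\cP$ of
$G$-invariant systems, which is nonempty because it contains $\cT$.

For an admissible family $\cV$, let $\cP(\cV)\subseteq\cP$ consist of the
systems contained in $\cV$. Every finite subset of $\cP$ lies in some
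$\cP(\cV)$: take $\cV$ to be the union of $\cT$ and the given systems. By
Lemmas~\ref{base} and~\ref{step} below and induction on $\|\cV\|$, every
inclusion $\cP(\cV)\to\cP$ is null-homotopic on realizations. A map from a
sphere to the realization of $\cP$ has image in a finite subcomplex, so it is
null-homotopic. By Whitehead's theorem the realization is contractible.
\end{proof}

It remains to supply the start and the step of the induction.

\begin{lemma}\label{base}
If $\|\cV\|=0$, then the inclusion $\cP(\cV)\to\cP$ is null-homotopic.
\end{lemma}

\begin{proof}
No member of $\cV$ crosses a member of $\cT$, so $\cS\cup\cT\in\cP$ for every
$\cS\in\cP(\cV)$. Apply the Poset Lemma to
$\cS\subseteq\cS\cup\cT\supseteq\cT$.
\end{proof}

\begin{lemma}\label{step}
If $\|\cV\|>0$, then there is an admissible family $\cV'$ with
$\|\cV'\|<\|\cV\|$ such that the inclusion $\cP(\cV)\to\cP$ is homotopic to a
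map with image in $\cP(\cV')$.
\end{lemma}

\begin{proof}
Take $A$ and its pieces $P_1,\dots,P_k$ from Lemma~\ref{reduce}, and put
\[
\cN=[P_1]\cup\dots\cup[P_k],\qquad \cV'=(\cV\cup\cN)-[A].
\]
The function $c$ is smaller than $c(A)$ on $\cN$ and vanishes on $\cT$, so
$[A]$ is disjoint from both. Thus $\cV'$ is admissible, and
\[
\|\cV'\|\leq\|\cV\|-c(A)+c(P_1)+\dots+c(P_k)<\|\cV\|.
\]
For $\cS\in\cP(\cV)$ define $G$-invariant families
\[
\cS^+=\begin{cases}\cS\cup\cN&\text{if }A\in\cS,\\
\cS&\text{otherwise,}\end{cases}
\qquad\qquad \cS^-=\cS^+-[A].
\]
We check that both are systems. If $A\notin\cS$, then $\cS^+=\cS^-=\cS$, so
assume $A\in\cS$. By (P1), every member of $\cN$ is, up to complementation, a
piece of some $\gamma A\in\cS$. Lemma~\ref{nest} therefore shows that the
members of $\cS^+$ are pairwise nested.

To see that $\cS^-$ fills, and hence that $\cS^+$ does, let $g\neq1$. Choose
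$C\in\cS$ such that $C$ and $\ov C$ each contain infinitely many powers of $g$.
If $C\notin[A]$, then $C\in\cS^-$. Otherwise we may assume $C=\gamma A$. One of
the finitely many pieces $\gamma P_i\in\cS^-$ then contains infinitely many
powers of $g$. So does its complement, which contains $\ov C$.

The maps $\cS\mapsto\cS^+$ and $\cS\mapsto\cS^-$ from $\cP(\cV)$ to $\cP$
preserve inclusion, and
\[
\cS\subseteq\cS^+\supseteq\cS^-\in\cP(\cV').
\]
Two applications of the Poset Lemma give the required homotopy.
\end{proof}

With these two lemmas, Theorem~\ref{main} is proved.

\end{document}
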